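\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}

\title{On the maximum number of arc-disjoint transitive triples in a tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every tournament on a sufficiently large number $n$ of vertices contains $\lceil n(n-3)/6\rceil$ arc-disjoint transitive triples, as conjectured by Yuster in 2004. We also determine the extremal tournaments: they are exactly the balanced blow-ups of the $3$-cycle. The fractional form of the conjecture is proved for every $n$.
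\end{abstract}

\section{Introduction}

A \emph{transitive triple}, or simply a \emph{triple}, is a three-vertex tournament other than the $3$-cycle $\vec C_3$. A \emph{packing} of a tournament $T$ on $n$ vertices is a family of arc-disjoint triples in $T$. We write $\nu(T)$ for the largest size of a packing, and
\[
\ell(T)=\binom n2-3\nu(T)
\]
for the number of arcs that a largest packing leaves uncovered. A \emph{blow-up of $\vec C_3$} is a tournament with a vertex partition $V_1,V_2,V_3$ in which every vertex of $V_i$ beats every vertex of $V_{i+1}$ (indices modulo $3$). The arcs inside the classes are arbitrary. The blow-up is \emph{balanced} if the class sizes differ by at most one.

These tournaments are natural extremal objects. Coregliano, Parente and Sato~\cite{CPS} proved that recursive balanced blow-ups of $\vec C_3$ are the asymptotically unique maximizers of the densities of two strongly connected five-vertex tournaments. Counting triples does not single them out, since all regular tournaments have the minimum number of triples. Packing triples is a finer problem.

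In 2004, Yuster~\cite{Y} conjectured that $\nu(T)\ge\lceil n(n-1)/6-n/3\rceil$ for every $T$, the value attained by a balanced blow-up. He proved $\nu(T)\ge(0.13-o(1))n^2$. Kabiya and Yuster~\cite{KY} improved the constant to $41/300$, which is the best bound known to us. Thus even the constant $1/6$ was in question. We prove the exact conjecture for large $n$ and find all cases of equality.

\begin{theorem}\label{thm:main}
There is $n_0$ such that every tournament $T$ on $n\ge n_0$ vertices satisfies
\[
\nu(T)\ge\left\lceil\frac{n(n-3)}6\right\rceil .
\]
Furthermore, equality holds if and only if $T$ is a balanced blow-up of $\vec C_3$.
\end{theorem}

The inequality says that $\ell(T)\le n$. Away from the extremal configuration we prove more. Given vertices $a_1,a_2,a_3$, the sets $V_i=\{z:a_{i-1}\to z\to a_{i+1}\}$ are disjoint. We call $T$ \emph{$\eps$-extremal} if, for some choice of $a_1,a_2,a_3$, the total number of arcs from $V_i$ to $V_{i+1}$, summed over $i$, is at least $(1/3-\eps)n^2$.

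\begin{theorem}\label{thm:far}
For every $\eps>0$ and all sufficiently large $n$, every tournament $T$ on $n$ vertices that is not $\eps$-extremal satisfies $\ell(T)\le0.6n$.
\end{theorem}

We do not estimate $n_0$, and we do not settle the conjecture for small $n$. Its fractional form holds without restriction. Let $\nu^*(T)$ be the largest total of non-negative weights on the triples such that the \emph{load} of each arc, that is, the total weight of the triples containing it, is at most $1$.

\begin{theorem}\label{thm:frac}
Every tournament $T$ on $n$ vertices satisfies $\nu^*(T)\ge n(n-3)/6$.
\end{theorem}

The use of fractional packings for this problem goes back to~\cite{KY}. Since $\nu^*-\nu=o(n^2)$ by the theorem of Haxell and R\"odl~\cite{HR}, as extended to digraphs by Nutov and Yuster~\cite{NY}, the short proof of Theorem~\ref{thm:frac} already gives the constant $1/6$. An analogous problem of Erd\H os on monochromatic triangles was solved by Gruslys and Letzter~\cite{GL}.

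To obtain the exact result we use iterative absorption, in the form developed by Barber, K\"uhn, Lo and Osthus~\cite{BKLO}. Our cover-down lemma adapts the one in~\cite{Min}, and Lemma~\ref{lem:split} uses edge gadgets in the spirit of~\cite{Frac}. Two obstacles are specific to our problem. An arc from a vertex of small outdegree to a vertex of small indegree may lie in few triples, and such arcs may occur at all scales. Also, near a blow-up the problem has no slack at all.

\medskip
The paper is organized as follows. Section~\ref{sec:easy} contains the upper bound and the proof of Theorem~\ref{thm:frac}. Section~\ref{sec:weights} develops a robust version of that theorem, and Section~\ref{sec:abs} presents the absorption method. Sections~\ref{sec:far} and~\ref{sec:near} treat tournaments far from and close to a blow-up, and Section~\ref{sec:unique} completes the proof of Theorem~\ref{thm:main}. The proofs of two technical lemmas are postponed to Sections~\ref{sec:stab} and~\ref{sec:cover}.

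\section{The upper bound and the fractional problem}\label{sec:easy}

\begin{lemma}\label{lem:upper}
A balanced blow-up of $\vec C_3$ on $n$ vertices has $\nu\le\lceil n(n-3)/6\rceil$.
\end{lemma}

\begin{proof}
Every triple contains an arc inside a class. The number of such arcs is $\sum_i\binom{|V_i|}2=\lceil n(n-3)/6\rceil$.
\end{proof}

A real weighting $w$ of the arcs of an oriented graph is \emph{admissible} if every triple has total weight at most $0$. We write $w(G)$ for the total weight of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
By duality, $\nu^*(T)$ is the least total of weights $y\ge0$ on the arcs that give every triple weight at least $1$. For such $y$, the weighting $w=1/3-y$ is admissible and at most $1/3$. It suffices to prove that every such $w$ has $w(T)\le n/3$. We use induction, the case $n\le2$ being clear.

If no three vertices span positive weight, then $w(T)\le0$. Otherwise let $S$ be a three-element set of maximum weight $W$. Then $S$ is a $3$-cycle and $0<W\le1$. Take $z\notin S$, and let $w(z,S)$ be the weight of the arcs between $z$ and $S$. A four-vertex tournament has at most two $3$-cycles. Hence, of the three sets formed by $z$ and two vertices of $S$, at most one has positive weight. Adding their weights gives $2w(z,S)+W\le W$. Therefore $w(T)\le1+w(T-S)\le n/3$.
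\end{proof}

\section{Robust fractional decompositions}\label{sec:weights}

We call an arc an \emph{edge} when its direction is irrelevant. The \emph{sides} of a vertex $v$ are $N^+(v)$ and $N^-(v)$, and its \emph{semidegrees} are their sizes. Two adjacent vertices on the same side of $v$ form a triple with $v$. Let $t(e)$ be the number of triples containing $e$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$ and the constants already chosen.

We use three elementary facts about a tournament $T$ on $n$ vertices.
\begin{itemize}
\item If $x\to y$, then $t(xy)\ge\max\{d^+(x),d^-(y)\}-1$.
\item At most $2D+1$ vertices have outdegree at most $D$, and likewise for indegree.
\item If $T$ is not $\eps$-extremal, then deleting at most $\eps n/2$ vertices leaves a tournament that is not $(\eps/2)$-extremal.
\end{itemize}

For a weighting $w$, let $w^+$ and $w^-$ be its positive and negative parts, and put
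\[
p(v)=\sum_uw^+(vu),\qquad q(v)=\sum_uw^-(vu),\qquad w(v)=p(v)-q(v),
\]
\[
\Lambda=\max_v\max\{p(v),q(v)\},\qquad M=\max_ew^+(e).
\]
Neither $\Lambda$ nor $M$ increases when vertices are deleted. If $w$ is admissible, summing over the triples containing an edge $e$ gives
\begin{equation}\label{eq:point}
w(e)\,t(e)\le2\Lambda .
\end{equation}

\subsection{Tournaments}

\begin{lemma}\label{lem:basic}
If $w$ is admissible on a tournament, then some vertex $x$ has $w(x)\le2M$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex and let $Y\neq\emptyset$ be the set of vertices $z$ on one side of $v$ with $w(vz)>0$. Let $A=\sum_{z\in Y}w(vz)$, and let $x\in Y$ have the largest weight $a=w(vx)$. Admissibility gives
\begin{equation}\label{eq:side}
q(x)\ge\sum_{z\in Y\setminus\{x\}}(a+w(vz))=a|Y|+A-2a\ge2A-2a .
\end{equation}
We may assume $M>0$. Choose $v$ with $p(v)$ maximum, and a side with $A\ge p(v)/2$. Then $w(x)\le p(v)-2A+2a\le2M$.
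\end{proof}

This argument has slack except near a balanced blow-up. The following lemma is proved in Section~\ref{sec:stab}.

\begin{lemma}\label{lem:stab}
For every $\eps>0$ there is $c>0$ such that, if $w$ is admissible on a sufficiently large tournament that is not $\eps$-extremal, then some vertex $x$ has $w(x)\le-c\Lambda+3M$.
\end{lemma}

\begin{corollary}\label{cor:L1}
For every $\eps>0$ there is $c_1\in(0,1]$ such that, if $n$ is large and $w$ is admissible on an $n$-vertex tournament $T$ that is not $\eps$-extremal, then $w(T)\le-c_1w^+(T)+3nM$.
\end{corollary}

\begin{proof}
Delete the vertices one by one. Use Lemma~\ref{lem:stab}, with $\eps/2$, for the first $k=\lfloor\eps n/2\rfloor$ steps and Lemma~\ref{lem:basic} afterwards. Let $\Lambda_j$ be the value of $\Lambda$ after $j$ steps. Then $w(T)\le-c\sum_{j<k}\Lambda_j+3nM$, while $w^+(T)\le\sum_{j<n}\Lambda_j\le(n/k)\sum_{j<k}\Lambda_j$.
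\end{proof}

\subsection{Tournaments with missing arcs}

\begin{definition}
Let $G$ be a spanning subgraph of an $n$-vertex tournament $T$. We call $G$ \emph{$(\eps,\sigma,\gamma,\delta,\alpha)$-clean} if $T$ is not $\eps$-extremal and there are a set $\cH$ of vertices and a set of \emph{poor} arcs of $G$ with the following properties.
\begin{enumerate}
\item We have $|\cH|\le\gamma n$, and every vertex outside $\cH$ has at most $\gamma n$ non-neighbours.
\item In $G$, poor arcs have $t(e)\ge\delta n$ and all other arcs have $t(e)\ge\sigma n$.
\item The poor arcs at any vertex lie on one side of it.
\item For every poor edge $vx$, there are at most $\alpha n$ other poor edges $vz$ with $xz\notin G$.
\end{enumerate}
\end{definition}

A \emph{fractional decomposition} is a non-negative weighting of the triples in which every edge has load exactly $1$. It is essential below that $\delta$ may be much smaller than $\gamma$.

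\begin{proposition}\label{prop:LP}
For all $\eps,\sigma>0$ there is $\gamma>0$ with the following property. For every $\delta>0$ there is $\alpha>0$ such that every sufficiently large $(\eps,\sigma,\gamma,\delta,\alpha)$-clean graph has a fractional decomposition.
\end{proposition}

\begin{proof}
By Farkas' lemma it suffices to show that $w(G)\le0$ for every admissible $w$. Take $c_1$ from Corollary~\ref{cor:L1} for $\eps/2$, and put $c_0=\min\{\sigma/2,\eps/10\}$. Choose $\gamma\ll\tau\ll c\ll c_0,c_1$. We may assume $\delta\le c_0$, and we take $\alpha\ll c\delta^2$.

Let $H$ be an induced subgraph of $G$ on at least $(1-c_0)n$ vertices. In the next two steps all quantities refer to $H$. Its non-poor edges have $t(e)\ge\sigma n/2$.

\emph{Step 1. We have}
\begin{equation}\label{eq:E}
w(H)\le-c_1w^+(H)+14\tau\Lambda n .
\end{equation}
Delete $\cH$ and the vertices having a semidegree below $\tau n$ in $T[V(H)]$. At most $6\tau n$ vertices are deleted. Every edge of the resulting graph $H'$ lies in at least $\tau n/2$ triples of $H$. By~\eqref{eq:point}, its weight is at most $\mu=4\Lambda/(\tau n)$.

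Give weight $-2\mu$ to the missing arcs of $T[V(H')]$, of which there are at most $\gamma n^2/2$. This produces an admissible weighting of a tournament that is not $(\eps/2)$-extremal. By Corollary~\ref{cor:L1},
\[
w(H')\le-c_1w^+(H')+3n\mu+\gamma n^2\mu\le-c_1w^+(H')+2\tau\Lambda n .
\]
The edges meeting deleted vertices contribute at most $6\tau\Lambda n$ to each of $w(H)$ and $w^+(H)$. This proves~\eqref{eq:E}.

\emph{Step 2. Some vertex $x$ of $H$ satisfies}
\begin{equation}\label{eq:step}
w(x)\le-c\Lambda+7(\alpha n+1)M .
\end{equation}
We may assume that $w(x)>-c\Lambda$ for all $x$. Then some vertex $v$ has $p(v)\ge(1-c)\Lambda$. Also $w(H)\ge-c\Lambda n/2$, so~\eqref{eq:E} gives $w^-(H)\le16c\Lambda n/c_1$.

We first bound the positive weight of the non-poor edges at $v$. Each has weight at most $4\Lambda/(\sigma n)$, so those ending in $\cH$ contribute at most $4\gamma\Lambda/\sigma$. Let $Y$ consist of the ends $z\notin\cH$ of positive non-poor edges on one side of $v$, and put $A=\sum_{z\in Y}w(vz)$. If $|Y|\le\sigma n/200$, then $A\le\Lambda/50$. Otherwise $H[Y]$ has minimum degree at least $\sigma n/400$. Summing $w(vz)+w(vz')\le w^-(zz')$ over its edges gives $A\sigma n/400\le w^-(H)$, and again $A\le\Lambda/50$.

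Thus the poor edges at $v$ have positive weight at least $0.8\Lambda$. Let $vx$ be the heaviest of them. Properties 3 and 4 give, as in~\eqref{eq:side},
\[
\Lambda\ge q(x)\ge2\bigl(0.8\Lambda-(\alpha n+1)M\bigr).
\]
Hence $2\Lambda\le7(\alpha n+1)M$, and~\eqref{eq:step} follows from $w(x)\le\Lambda$.

\emph{Step 3.} Starting from $G$, delete $k=\lfloor c_0n\rfloor$ vertices successively using~\eqref{eq:step}. Let $\Lambda_j$ and $M_j$ be the values after $j$ deletions, and put $\Sigma=\sum_{j<k}\Lambda_j$. Applying~\eqref{eq:E} to what remains, we obtain
\[
w(G)\le-c\Sigma+7(\alpha n+1)\sum_{j<k}M_j+14\tau\Lambda_kn .
\]
The last term is at most $15\tau\Sigma/c_0\le c\Sigma/2$. For $j\le\delta n/2$ every edge still lies in at least $\delta n/2$ triples, so $M_j\le4\Lambda_j/(\delta n)$. Since $M_j$ is non-increasing, $\sum_{j<k}M_j\le12\Sigma/(\delta^2n)$. The middle term is therefore also at most $c\Sigma/2$, and $w(G)\le0$.
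\end{proof}

\section{Iterative absorption}\label{sec:abs}

In this section $G$ is a graph on a set $V$ of $n$ vertices and $\cA$ is a family of its triangles. Packings consist of edge-disjoint members of $\cA$.

\subsection{Approximate packings}

We use the following case of a theorem of Ehard, Glock and Joos~\cite[Theorem~1.2]{EGJ}.

\begin{theorem}\label{thm:EGJ}
There is $\xi>0$ such that the following holds for all large $\Delta$. Let $H$ be a $3$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\xi^2})$ edges. Let at most $\exp(\Delta^{\xi^2})$ sets of edges be given, each of size at least $\Delta^{3/2}$. Then $H$ has a matching containing $(1\pm\Delta^{-\xi})|F|/\Delta$ edges of each given set $F$.
\end{theorem}

\begin{lemma}\label{lem:nibble}
Fix $K,\zeta>0$ and let $m$ be large. Suppose that a graph on $m$ vertices has a weighting $f\colon\cA\to[0,K/m]$ with all loads in $[1-\zeta/2,1]$. Then it has a packing whose uncovered edges form a graph of maximum degree at most $\zeta m$.
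\end{lemma}

\begin{proof}
Keep each triangle independently with probability $\sqrt m$ times its weight. The kept triangles form a hypergraph on the edge set with codegrees at most $1$. With high probability its degrees are at most $\Delta=(1+\zeta/10)\sqrt m$, and every vertex $v$ with $d(v)\ge\zeta m$ lies in at least $(1-\zeta/2-o(1))d(v)\sqrt m/2$ kept triangles. Apply Theorem~\ref{thm:EGJ} to the sets of kept triangles containing each such $v$.
\end{proof}

\subsection{Covering down}

The \emph{link} $L_x$ is the graph on $N(x)$ in which $uv$ is an edge when $xuv\in\cA$.

\begin{definition}
We call $(G,\cA)$ \emph{$\delta$-flexible} if every edge lies in at least $\delta n$ members of $\cA$, and every $N(x)$ is partitioned into at most three \emph{cells}. Each cell is a disjoint union $D^0\cup D^1$ with $|D^1|\ge\max\{\delta n,20|D^0|\}$ such that, in $L_x$,
\begin{itemize}
\item every vertex of $D^1$ has at least $0.6|D^1|$ neighbours in $D^1$;
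\item every vertex of $D^0$ has at least $2|D^0|+\delta n$ neighbours in $D^1$.
\end{itemize}
A vertex $x$ is \emph{smooth} if it has one cell, or if it has two cells, both with $D^0=\emptyset$, joined by at least $\delta n^2$ edges of $L_x$.
\end{definition}

Let $(G,\cA)$ be $\delta$-flexible, and take constants
\begin{equation}\label{eq:hier}
1/n\ll\zeta\ll\rho\ll\beta\ll\theta\ll\delta .
\end{equation}
Choose $V=U_0\supset U_1\supset\dots\supset U_h$, where $U_{i+1}$ is a uniformly random subset of $U_i$ of size $\lfloor\theta|U_i|\rfloor$. Stop as soon as $|U_h|\le n^{1/3}$, and put $U_{h+1}=\emptyset$.

For $i<j$, the set $U_i\setminus U_j$ is a uniformly random set of size $\Omega(n^{1/3})$. By the inequalities of Hoeffding and McDiarmid, any prescribed family of polynomially many vertex sets and graphs on $V$ therefore has all its densities preserved, up to $o(1)$, in all these sets. We fix an outcome with this property and call it a \emph{vortex}. We use the property only for sets and graphs defined from the data on $V$ and at most three vertices.

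An \emph{$i$-th remainder} is a graph $G_i$ on $U_i$ with
\[
G[U_{i+1}]\subseteq G_i\subseteq G[U_i],\qquad\Delta(G[U_i]-G_i)\le\beta|U_i| .
\]
A \emph{reserve} $R$ is obtained by selecting the edges of $G_i$ between $U_i\setminus U_{i+1}$ and $U_{i+1}\setminus U_{i+2}$ independently, each with probability $(1+O(\beta))\rho$. The next lemma is proved in Section~\ref{sec:cover}.

\begin{lemma}\label{lem:cover}
Let $i<h$ and let $G_i$ be an $i$-th remainder. With high probability a reserve $R$ has the following property. Consider any packing of
\[
G'=G_i-G[U_{i+1}]-R
\]
whose uncovered edges have maximum degree at most $\zeta|U_i|$. It extends to a packing of $G_i$ such that:
\begin{enumerate}
\item the uncovered edges inside $U_{i+1}$ form an $(i+1)$-th remainder;
\item every vertex $x\in U_i\setminus U_{i+1}$ lies in at most three uncovered edges, and in none if $x$ is smooth and has even degree in $G_i$.
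\end{enumerate}
\end{lemma}

With high probability we also have $\Delta(G[U_i]-G')\le2\theta|U_i|$.

\section{Tournaments far from a blow-up}\label{sec:far}

Here $\cA$ is the family of all triples. We first remove the arcs that lie in too few triples. Put $\sigma=10^{-7}$.

\begin{lemma}\label{lem:clean}
Let $1/n\ll\delta\ll\gamma\ll\eps,\sigma$, and let $T$ be an $n$-vertex tournament that is not $\eps$-extremal. By removing a packing and at most $n/1000$ further edges, we can obtain a graph $G$ that is $(\eps,\sigma/2,2\gamma,\delta,0)$-clean and $\delta$-flexible, with at most $0.03n$ vertices that are not smooth.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the sets of vertices of outdegree, respectively indegree, at most $10^{-5}n$. A vertex of $P\cup Q$ is \emph{extreme} if one of its semidegrees is at most $\sigma n$, and \emph{moderate} otherwise. Let $\cD$ be the set of arcs from $P$ to $Q$ with at least one extreme end.

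\emph{The removal process.} Initially all vertices of $P\cup Q$ are \emph{alive}. A vertex is \emph{heavy} once at least $\gamma n$ of its edges have been removed. For alive $v$, let $A(v)$ be the set of alive vertices joined to $v$ by a remaining arc of $\cD$, with one exception: if $v$ is extreme and not heavy, we omit the moderate vertices from $A(v)$.

While some alive vertex has $|A(v)|\le2\delta n$, choose an alive $v$ minimizing $d=|A(v)|$. Every $u\in A(v)$ has $|A(u)\setminus\{v\}|\ge d-1$. So for all but at most one $u\in A(v)$ we can greedily choose distinct vertices $z_u\in A(u)\setminus\{v\}$. Remove the triples $vuz_u$, discard the at most one remaining edge from $v$ to $A(v)$, and declare $v$ dead.

The edges $vz_u$ are available, because an edge inside $P$ or inside $Q$ is removed only when one of its ends dies. At most $|P\cup Q|\le n/1000$ edges are discarded. Let $G$ be the final graph.

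\emph{Removed edges.} At most $\delta n^2$ edges are removed, so at most $2\delta n/\gamma\le\gamma n/5$ vertices become heavy. An extreme vertex lies in at most $\sigma n$ arcs of $\cD$ and hence loses at most $2\sigma n$ edges.

A moderate vertex loses at most $4\delta n$ edges when it dies. It plays the role of $u$ only when $v$ is heavy, and the role of $z_u$ only when $u$ is heavy. Each heavy vertex accounts for at most one occurrence of each role. So a moderate vertex loses at most $4\delta n+4\gamma n/5<\gamma n$ edges. Let $\cH$ be the set of vertices that lose more than $2\gamma n$ edges.

\emph{Cleanliness.} Call an arc of $G$ poor if it belongs to $\cD$ and both its ends are alive at the end. The poor neighbours of an alive vertex lie on one side of it and form a clique of size greater than $2\delta n$. This gives the required properties of poor arcs.

Let $x\to y$ be any other arc of $G$. If $x\notin P$ or $y\notin Q$, then $t(xy)\ge(10^{-5}-4\sigma)n-1$ in $G$. Otherwise, either both ends are moderate, or the arc is in $\cD$ and has a dead end. In the latter case, the end that died first was extreme and not heavy at that moment, and the other end is moderate. In both cases one end is moderate and neither is in $\cH$. Hence $t(xy)\ge(\sigma-4\gamma)n-1\ge\sigma n/2$.

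\emph{Flexibility.} Fix $x$. Its poor neighbours, if there are any, form one set $D^1$. On each side of $x$, the non-poor neighbours outside $\cH$ form another set $D^1$, provided that there are at least $20\gamma n$ of them. At most $41\gamma n$ neighbours remain. Each has degree at least $\sigma n/2$ in $L_x$, and so has at least $\sigma n/7$ neighbours in some $D^1$. Put it in the corresponding $D^0$. These cells meet the requirements.

Finally, let $Z$ be the set of vertices that are the middle vertex of fewer than $10^{-4}n^2$ triples of $T$. A tournament on $Z$ has at most $|Z|^3/24$ cycles of length $3$, so it has at least $|Z|^3/9$ triples if $Z$ is large. Thus $|Z|\le0.03n$. If $x\notin Z$, both semidegrees of $x$ are at least $10^{-4}n$, and $x$ loses no edges. For such $x$ we use its two sides as cells instead, with $D^0=\emptyset$. They are joined by at least $(10^{-4}-\delta)n^2$ edges of $L_x$, so $x$ is smooth.
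\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
Choose $\delta\ll\gamma\ll\eps,\sigma$ and apply Lemma~\ref{lem:clean}. Choose constants as in~\eqref{eq:hier}, an integer $K$ with $1/n\ll1/K\ll\zeta$, and a vortex. Discard a maximal matching among the vertices of odd degree outside $U_1$. It has at most $n/2$ edges. The resulting graph $G_0$ is a $0$-th remainder, with at most $4\gamma n$ vertices of odd degree outside $U_1$.

Given $G_i$, choose a reserve and let $G'$ be as in Lemma~\ref{lem:cover}. Write $m=|U_i|$. By the vortex property, $G'$ is $(\eps/2,\sigma/3,3\gamma,\delta/2,2\theta)$-clean.

Fix an edge $e$ of $G'$ and choose a uniformly random $K$-set containing it. Conditions of cleanliness concern densities of sets and graphs defined by at most three vertices. By concentration and a union bound over the choices of these vertices in the sample, the induced graph is $(\eps/4,\sigma/6,6\gamma,\delta/4,4\theta)$-clean with probability at least $1-\zeta/2$.

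Each such clean graph has a fractional decomposition by Proposition~\ref{prop:LP}. Add these decompositions over all clean $K$-sets and divide by $\binom{m-2}{K-2}$. All loads then lie in $[1-\zeta/2,1]$, and all weights are at most $K/m$. Lemmas~\ref{lem:nibble} and~\ref{lem:cover} now produce $G_{i+1}$. We discard the uncovered edges not inside $U_{i+1}$ and continue.

At the end, the number of uncovered edges is at most
\[
\frac n{1000}+\frac n2+3(0.03+4\gamma)n+3|U_1|+n^{2/3}\le0.6n .\qedhere
\]
\end{proof}

\section{Tournaments close to a blow-up}\label{sec:near}

Consider a graph whose vertices are partitioned into three classes. An edge is \emph{inner} if it lies inside a class and \emph{crossing} otherwise. Put $\kappa(e)=-2$ for inner edges and $\kappa(e)=1$ for crossing edges, and let $s(G)=\sum_e\kappa(e)$. A triangle is \emph{split} if it has exactly one inner edge. Removing a split triangle does not change $s$.

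A graph on $m$ vertices is \emph{$\eta$-full} if its classes have size $(1/3\pm\eta)m$ and its minimum degree is at least $(1-\eta)m$.

\subsection{Packing split triangles}

In this subsection $\cA$ is the family of split triangles.

\begin{lemma}\label{lem:split}
Let $1/m\ll\zeta\ll\eta\ll1$. If $G$ is an $\eta$-full graph on $m$ vertices with $|s(G)|\le\zeta m^2/100$, then there is a weighting $\cA\to[0,2/m]$ with all loads in $[1-\zeta/2,1]$.
\end{lemma}

\begin{proof}
Let $N$ be the number of crossing edges. We aim for load $1$ on inner edges and $1-s(G)/N$ on crossing edges. This target vector is orthogonal to $\kappa$, and rescaling it slightly gives the lemma.

Start with weight $3/(2m)$ on every split triangle. The target minus the resulting load is a vector $g$ orthogonal to $\kappa$, with entries $O(\eta)$. Therefore
\[
g=\sum_eg(e)\,\mathbb E\bigl[\mathbf 1_e-\kappa(e)\mathbf 1_{e'}\bigr],
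\]
where $e'$ is a uniformly random crossing edge.

Given $e$ and $e'$, choose uniformly a clique $Z$ with three vertices in each class, disjoint from and completely joined to their ends. There are $\Omega(m^9)$ choices. Let $J$ consist of this clique, these joining edges, and $e,e'$.

We claim that an edge weighting of $J$ that sums to zero on all split triangles is a multiple of $\kappa$. Fix a class of $Z$ and two vertices $y,y'$ of $J$ outside that class of $G$. As $x$ ranges over the class of $Z$, any two of the three differences between the weights of $xy$ and $xy'$ sum to zero. Hence all three differences vanish. It follows that all crossing edges meeting $Z$ have the same weight. Split triangles then determine the weights of the inner edges meeting $Z$, and of $e$ and $e'$. This proves the claim.

By linear algebra, $\mathbf 1_e-\kappa(e)\mathbf 1_{e'}$ is the load of a signed weighting of split triangles of $J$. Its coefficients are bounded, as there are finitely many types of $J$. We may use only triangles that have at least two vertices in $Z$, or consist of $e$ or $e'$ and a vertex of $Z$, since the claim used only these. In each case, the probability that a fixed triangle is used, summed over $e$, is $O(1/m)$. Thus $g$ is the load of a weighting with entries $O(\eta/m)$. Adding it to the initial weighting completes the proof.
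\end{proof}

\begin{lemma}\label{lem:exact}
Let $1/n\ll\eta\ll1$. If $G$ is an $\eta$-full graph on $n$ vertices with $0.8n\le s(G)\le1.1n$, then it has a packing of split triangles leaving exactly $s(G)$ edges.
\end{lemma}

\begin{proof}
The pair $(G,\cA)$ is $(1/10)$-flexible with a single cell $D^1=N(x)$ for each $x$, so every vertex is smooth. Take constants as in~\eqref{eq:hier} with $\theta\ll\eta$, and a vortex. We construct a set $F$ of crossing edges, none inside $U_1$.

First, for every inner edge $uv$ inside $U_h$, choose a private common neighbour $z\notin U_1$ in another class. Put $uz$ and $vz$ in $F$. This uses at most $n^{2/3}$ edges.

Next we correct parities. Add to $F$ a maximal matching of unused crossing edges among the odd vertices of $G-F$ outside $U_1$. By maximality, at most $0.35n$ odd vertices remain in total. Pair them arbitrarily. Join each pair by a path of two unused crossing edges through a private vertex outside $U_1$, and add these paths to $F$. Now $|F|\le0.7n$ and all degrees of $G-F$ are even.

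Finally, add edge-disjoint crossing cycles of lengths $3$ and $4$ outside $U_1$ until $|F|=s(G)$. They can be chosen greedily with each vertex in at most ten of them. Then $G_0=G-F$ is a $0$-th remainder with even degrees and $s(G_0)=0$.

Suppose that $G_i$ has even degrees and $s(G_i)=0$, and put $m=|U_i|$. Since $s(G)=O(n)$, the vortex property gives $s(G[U_a\setminus U_b])=o(m^2)$ for $i\le a<b$. In particular $s(G[U_{i+1}])=o(m^2)$. By subtraction, the edges of $G$ between $U_i\setminus U_{i+1}$ and $U_{i+1}\setminus U_{i+2}$ also have $\kappa$-sum $o(m^2)$. Only an $O(\beta)$ fraction of them is missing from $G_i$.

We can therefore choose the reserve probabilities, one for inner and one for crossing edges, so that $\mathbb E\,s(R)=0$. With high probability $G'$ is $2\eta$-full and $s(G')=o(m^2)$. Apply Lemmas~\ref{lem:split}, \ref{lem:nibble} and~\ref{lem:cover}. They cover every edge of $G_i$ not inside $U_{i+1}$, so $G_{i+1}$ again has even degrees and $s(G_{i+1})=0$.

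The final graph $G_h$ has, say, $k$ inner and $2k$ crossing edges. Cover each inner edge using its two reserved edges in $F$. Exactly $|F|-2k+2k=s(G)$ edges remain.
\end{proof}

\subsection{Exceptional vertices and reversed arcs}

\begin{proposition}\label{prop:near}
There is $\eps>0$ such that every $\eps$-extremal tournament $T$ on a sufficiently large number $n$ of vertices satisfies one of the following.
\begin{enumerate}
\item[(a)] $\ell(T)\le0.9n+\ell(T[X])$ for some set $X$ with $|X|\le n/20$.
\item[(b)] $\ell(T)\le n-2$.
\item[(c)] $T$ is a balanced blow-up of $\vec C_3$ and $\ell(T)\le n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eps\ll\eta\ll1$. Extend the sets witnessing extremality to a partition $V_1,V_2,V_3$. The classes have size $(1/3+O(\sqrt\eps))n$, and at most $\eps n^2$ arcs are \emph{reversed}, that is, go from some $V_{i+1}$ to $V_i$. Call a vertex \emph{typical} if it lies in at most $\sqrt\eps n$ reversed arcs. At most $2\sqrt\eps n$ vertices are not typical.

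Let $p_i(v)=|N^+(v)\cap V_i|/|V_i|$. Put $v$ in $W_i$ if $p_{i+1}(v)-p_{i-1}(v)\ge1-\eta$. The typical vertices of $V_i$ belong to $W_i$. Let $W=W_1\cup W_2\cup W_3$, and let $X$ be its complement, so $|X|\le2\sqrt\eps n$. With respect to the classes $W_i$ there are at most $3\sqrt\eps n^2$ reversed arcs, with at most $\eta n/2$ at each vertex. Before any edges are removed,
\begin{equation}\label{eq:s}
s(T[W])=|W|-\frac12\sum_{i<j}(|W_i|-|W_j|)^2 .
\end{equation}

\emph{Step 1: the exceptional vertices.} Take a largest packing of $T[X]$. For each $x\in X$ in turn, we find a matching of unused edges in $W$ whose edges form triples with $x$. It will miss at most two vertices of $W$, and removing it will decrease $s$ by at least $\eta n/2$. Earlier matchings use at most $|X|$ edges at any vertex.

First consider a weighted graph on the six sets
\[
O_i=N^+(x)\cap V_i,\qquad I_i=N^-(x)\cap V_i,
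\]
with capacities $p_i=p_i(x)$ and $1-p_i$. Join two sets from different classes unless they are $O_i$ and $I_{i+1}$. Every non-reversed arc between joined sets forms a triple with $x$.

Minimum fractional vertex covers may be taken half-integral. By duality, a maximum fractional matching therefore leaves unused capacity equal to the maximum, over independent sets, of the capacity of the set minus that of its neighbourhood. The complement of our graph is a $6$-cycle. The only independent sets that can give a positive value are the pairs $\{O_i,I_{i+1}\}$, which give $2(p_i-p_{i+1})-1$. Since $x\in X$, this is at most $1-2\eta$. Thus there is a fractional matching of size at least $1+\eta$.

We now construct the matching in $W$. If one side of $x$ has fewer than $\eps^{1/4}n$ vertices in $W$, match them greedily to the other side. This is possible because each vertex of $W$ has at least $n/4$ inneighbours and outneighbours in $W$: for instance, an outneighbour $y$ of $x$ can be matched to a common inneighbour of $x$ and $y$. From each side that is not this small, set aside $\eps^{1/4}n/2$ unmatched vertices.

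Round the fractional matching, scaled by $n/3$, greedily on the remaining typical vertices. Only $O(\sqrt\eps n)$ edges at each vertex are used or reversed. We therefore obtain at least
\[
(1+\eta)n/3-O(\eps^{1/4}n)\ge(1+\eta/2)n/3
\]
crossing edges. Finally, match all remaining vertices within their sides by Dirac's theorem, missing at most one per side. The matching has at most $n/2$ edges, so removing it decreases $s$ by at least $(1+\eta/2)n-n=\eta n/2$.

\emph{Step 2: the reversed arcs.} A remaining reversed arc from $y\in W_{i+1}$ to $x\in W_i$ forms a triple with every $z\in W_{i+2}$ satisfying $y\to z\to x$. Cover these arcs greedily in this way, using no vertex as $z$ more than $\eta n$ times. At each step only $O(\eta n)$ choices of $z$ are forbidden. Each such triple decreases $s$ by $3$. At most $4\eta n$ edges inside $W$ have now been used at each vertex, and $s\ge-O(\sqrt\eps)n^2$.

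\emph{Step 3: adjusting $s$.} If $s<0.8n$, remove triples inside $W_1$ until $0.8n\le s<0.8n+6$. Each increases $s$ by $6$, so $O(\sqrt\eps)n^2$ triples suffice. We can use each vertex at most $\eta n$ times, since the vertices below this limit always contain a complete graph on four vertices, and hence a triple.

The remaining graph $G$ on $W$ is $7\eta$-full, has no reversed arcs, and satisfies $0.8n\le s(G)\le n$. Its split triangles are triples. Lemma~\ref{lem:exact} gives
\[
\ell(T)\le\ell(T[X])+2|X|+s(G).
\]
If Step 3 was needed, (a) follows. Otherwise $X=\emptyset$, since a single vertex of $X$ would have made $s$ negative. Then $\ell(T)\le s(G)\le n$. By~\eqref{eq:s} and Step 2, the inequality $s(G)\ge n-1$ forces the class sizes to differ by at most one and forbids reversed arcs. So (b) or (c) holds.
\end{proof}

\section{The exact bound and uniqueness}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
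Take $\eps$ from Proposition~\ref{prop:near}. Choose $n_1$ so that this proposition and Theorem~\ref{thm:far} apply for $n\ge n_1$, and put $C=n_1^2$. Induction on $n$ shows that every tournament has $\ell(T)\le n+C$. Indeed, this is trivial for $n<n_1$, and in case (a) we obtain $\ell(T)\le0.95n+C$.

For $n\ge20(C+2)$, case (a) therefore gives $\ell(T)\le n-2$. Thus $\ell(T)\le n$ always, and $\ell(T)\le n-2$ unless $T$ is a balanced blow-up. The first statement is the required bound. Equality in that bound means $\ell(T)=n$ if $3\mid n$, and $\ell(T)=n-1$ otherwise. So equality holds only for balanced blow-ups, and it does hold for them by Lemma~\ref{lem:upper}.
\end{proof}

\section{Proof of Lemma~\ref{lem:stab}}\label{sec:stab}

Suppose the lemma fails for $\eps$. Then there is a sequence of counterexamples with $n\to\infty$ and $c\to0$. All asymptotic notation refers to this sequence, and we pass to subsequences when needed. By Lemma~\ref{lem:basic}, $M<c\Lambda$. Normalize so that $\Lambda=2$. Then $M=o(1)$, and every vertex $u$ satisfies
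\[
p(u),q(u)\le2,\qquad p(u)\ge q(u)-o(1).
\]
Call $v$ \emph{saturated} if $p(v)=2-o(1)$. A saturated vertex exists.

A \emph{block} is a set $Y$ with $|Y|\to\infty$ in which all but $o(|Y|^2)$ pairs have weight at most $-(2-o(1))/|Y|$. All but $o(|Y|)$ vertices $y$ of a block have such weights to all but $o(|Y|)$ of its vertices. Call these vertices \emph{typical}. For typical $y$,
\begin{equation}\label{eq:typ}
y\text{ is saturated}\qquad\text{and}\qquad\sum_{u\notin Y}w^-(yu)=o(1).
\end{equation}

Let $Y^\pm(v)=\{u\in N^\pm(v):w(vu)>0\}$.

\medskip\noindent\emph{Claim 1. If $v$ is saturated, then both sets $Y=Y^\pm(v)$ are blocks. The weights $w(vu)$, for $u\in Y$, are at most $(1+o(1))/|Y|$, and almost all are $(1+o(1))/|Y|$.}

By~\eqref{eq:side}, each side has total positive weight $A\le1+o(1)$, so both totals are $1+o(1)$. The same inequality shows that the largest weight $a$ satisfies $A\le a|Y|\le1+o(1)$. This proves the statements about weights, and $|Y|\to\infty$ since $a\le M$. Admissibility now shows that $Y$ is a block.

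\medskip
Write $A\Rightarrow B$ if all but $o(|A||B|)$ pairs are directed from $A$ to $B$.

\medskip\noindent\emph{Claim 2. Let $x$ be typical in a block $Y$, and put $Y'=Y^+(x)$ and $Y''=Y^-(x)$. Then $Y\cup Y'\cup Y''$ contains all but $o(n)$ vertices, and $Y'\Rightarrow Y''$.}

Take $y$ typical in $Y'$ with $w(xy)=(1+o(1))/|Y'|$. Every $u\in N^+(x)\setminus(Y\cup Y')$ satisfies $w^-(xu)+w^-(yu)\ge w(xy)$. By~\eqref{eq:typ} there are $o(|Y'|)$ such vertices. The other side of $x$ is handled in the same way.

If $y\in Y'$, $z\in Y''$ and $z\to y$, then $zxy$ is a triple, and so $w^-(yz)\ge w(xz)$. By Claim 1 and~\eqref{eq:typ}, a typical $y$ has only $o(|Y''|)$ such inneighbours $z$. This proves the claim.

\medskip
In particular, there is a \emph{large} block, meaning one of size $\Omega(n)$. If two large blocks intersect in $\Omega(n)$ vertices, some vertex is typical in both. Then~\eqref{eq:typ} shows that they differ in $o(n)$ vertices. Thus any two large blocks are almost equal or almost disjoint.

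Let $Y$ be a large block. Since at most $4D+2$ vertices have a semidegree at most $D$, we can choose a typical $x\in Y$ whose semidegrees are both $\Omega(n)$. Every edge at $x$ has $t(e)=\Omega(n)$, and hence weight at most $O(1/n)$ by~\eqref{eq:point}. So $Y'=Y^+(x)$ and $Y''=Y^-(x)$ are large. They are disjoint, and they are almost disjoint from $Y$, because $x$ has negative weight to almost all of $Y$. By Claim 2, every large block is almost equal to one of these three.

Choose a typical $y\in Y'$ that has both semidegrees $\Omega(n)$, beats almost all of $Y''$, and satisfies $w(xy)=(1+o(1))/|Y'|$. By the same reasoning, $Y^+(y)$ and $Y^-(y)$ are large blocks, almost disjoint from each other and from $Y'$. Since $y$ beats almost all of $Y''$, they are almost equal to $Y''$ and $Y$, respectively. Claim 2 gives $Y''\Rightarrow Y$. Moreover, $x\in Y^-(y)$, so Claim 1 gives $w(xy)\le(1+o(1))/|Y|$. Hence $|Y|\le(1+o(1))|Y'|$.

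Repeating this step twice, we obtain $Y\Rightarrow Y'\Rightarrow Y''\Rightarrow Y$, with all three sizes $(1/3+o(1))n$. Choose one vertex from each block that follows this pattern on all but $o(n)$ vertices of the other two. These three vertices show that the tournament is $o(1)$-extremal, a contradiction.\qed

\section{Proof of Lemma~\ref{lem:cover}}\label{sec:cover}

Write $W=U_i$, $U=U_{i+1}$, $S=U_{i+1}\setminus U_{i+2}$, $m=|W|$ and $r=\rho|S|$. For $x\in W\setminus U$, let $R_x$ be its neighbourhood in $R$. The edges missing from $G_i$ affect at most $\beta m\ll\delta|S|$ vertices at each $x$. The vortex property and concentration therefore give the following with high probability.
\begin{enumerate}
\item[(R1)] We have $|Y\cap R_x|=(|Y|/n\pm\delta/1000)r$ whenever $Y$ is a set $D^0$ or $D^1$ of $x$, or the $L_x$-neighbourhood of a vertex, or the part of such a neighbourhood in a set $D^1$.
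\item[(R2)] Every edge $xy$ of $G$ inside $W\setminus U$ forms a member of $\cA$ with at least $\delta\rho r/2$ vertices of $R_x\cap R_y$.
\item[(R3)] We have $|R_x\cap R_{x'}|\le2\rho r$ for $x\ne x'$, and every vertex of $U$ has degree at most $2\rho m$ in $R$.
\item[(R4)] If $x$ is smooth with two cells, then at least $\delta r^2/2$ edges of $L_x[R_x]$ join them.
\end{enumerate}

Let $L$ be the graph left uncovered in $G'$, so $\Delta(L)\le\zeta m$. By (R2) and $\zeta\ll\delta\rho^2\theta$, we can greedily cover each edge of $L$ inside $W\setminus U$ with two edges of $R$.

Let $N_x\subseteq U$ be the set of vertices still joined to $x\in W\setminus U$ by an uncovered edge. It arises from $R_x$ by deleting at most $\zeta m$ vertices and adding at most $\zeta m$. Its size has the parity of $d_{G_i}(x)$. Furthermore, $|N_x\cap N_{x'}|\le3\rho r$, and each vertex of $U$ belongs to at most $3\rho m$ of these sets.

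Call a matching in $L_x[N_x]$ \emph{suitable} if each of its edges meets $S$ and it misses at most three vertices, missing none when $x$ is smooth and $|N_x|$ is even.

\medskip\noindent\emph{Claim. A suitable matching exists after the deletion of any graph of maximum degree at most $\delta r/100$ from $L_x[N_x]$.}

By (R1), each vertex of $N_x\setminus R_x$ has at least $\delta r/2$ link neighbours in $R_x$. Match these vertices greedily into $R_x$. Altogether, at most $2\zeta m\le\delta r/1000$ vertices of $R_x$ are now unavailable. If $x$ is smooth with two cells and both have an odd number of available vertices, use one edge between them. Such an edge exists by (R4).

Consider a cell, and write $d^j=|D^j|/n$. By (R1) we can greedily match its available vertices in $D^0$ into $D^1$. At most $(d^1+\delta/1000)r$ vertices of $D^1$ remain. Among them, the minimum degree is at least
\[
(0.6d^1-d^0-\delta/50)r\ge0.53d^1r .
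\]
By Dirac's theorem they have a matching missing at most one vertex. The union of these matchings is suitable, which proves the claim.

\medskip
Process the vertices $x$ in any order, and put $k=\lfloor\delta r/200\rfloor$. Suppose that the edges of earlier matchings have maximum degree at most $k$ inside $N_x$. Repeated use of the claim gives $k$ edge-disjoint suitable matchings avoiding those edges. Choose one of them uniformly at random. If the supposition fails, stop.

Fix $x$ and $u\in N_x$. At most $3\rho m$ earlier vertices $x'$ have $u\in N_{x'}$. For each of them, conditionally on the past, the probability that $u$ is matched to a vertex of $N_x$ is at most $3\rho r/k$. The degree of $u$ in the used edges inside $N_x$ is therefore dominated by a binomial variable with mean
\[
O(\rho^2m/\delta)\le k/2,
\]
since $\rho\ll\delta^2\theta$. By Chernoff's inequality and a union bound, with high probability the process never stops.

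Fix such an outcome. The chosen matchings, together with their vertices $x$, extend the packing and give conclusion 2. They use no edge inside $U_{i+2}$, and they use at most $3\rho m\le\beta|U|$ edges inside $U$ at any vertex. This gives conclusion 1.\qed

\end{document}
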